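\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\mc}{\mathcal C}
\newcommand{\mx}{\mathcal X}
\newcommand{\md}{\mathcal D}
\newcommand{\me}{\mathcal E}
\newcommand{\mv}{\mathcal V}
\newcommand{\mj}{\mathcal J}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbb A}
\newcommand{\jx}{\langle\xi\rangle}

\title[Sharp conditions for Vlasov/Navier--Stokes equations]{Sharp conditions for regular solutions to Vlasov/Navier--Stokes equations with degenerate viscosities and vacuum}
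\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine the exponents $\delta,\gamma,m>1$ for which the Vlasov/Navier--Stokes system with viscosities proportional to $\rho^\delta$, pressure $\rho^\gamma$ and drag $\rho^m(u-\xi)$ has local regular solutions for large data with vacuum. For the class of fluid data used by Choi and Jung, solutions always exist if and only if $\delta\le\gamma$ and either $\delta<(8m-3)/5$ or $\delta=2m-1$. If more regularity of the initial density and particle distribution may be assumed, the exact condition becomes $\min\{\gamma,\delta\}\le2m-1$. In both results the Gaussian weight in velocity is replaced by a polynomial one. We also treat the usual drag law $m=1$ when $\min\{\gamma,\delta\}\le3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the local solvability of a model for a thin spray in a gas which may contain vacuum. The unknowns are the particle distribution $f(x,\xi,t)$, with $(x,\xi)\in\R^3\times\R^3$, and the density $\rho(x,t)$ and velocity $u(x,t)$ of the gas. They solve
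\begin{equation}\label{main}
\begin{aligned}
&\pa_tf+\xi\cdot\nabla f+\nabla_\xi\cdot(\rho^m(u-\xi)f)=0,\\
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma-\nabla\cdot(\rho^\delta\,\mathbb Su)=\rho^mF,
\end{aligned}
\end{equation}
where
\[
F:=\int_{\R^3}(\xi-u)f\,d\xi,\qquad \mathbb Su:=\alpha(\nabla u+(\nabla u)^T)+\beta(\nabla\cdot u)\mathbb I_3 .
\]
The initial data are $(f_0,\rho_0,u_0)$, and the far-field state of the gas is $(\rho_\infty,0)$ with $\rho_\infty\ge0$. Throughout,
\[
\gamma>1,\qquad\delta>1,\qquad m\ge1,\qquad\alpha>0,\qquad2\alpha+3\beta\ge0 .
\]

For the gas alone, Li, Pan and Zhu \cite{LPZ} constructed regular solutions with vacuum when $\delta\le\min\{(\gamma+1)/2,3\}$, by estimating $\rho^{(\delta-1)/2}\nabla^4u$. Geng, Li and Zhu \cite{GLZ} reached all $\gamma,\delta>1$ by assuming also that $\rho_0^{(\gamma-1)/2}\in H^3$ and using the symmetrization of \cite{MUK}; see also \cite{LY,XZ}. For the coupled system, whose singularities were studied in \cite{C17}, the closest result is that of Choi and Jung \cite[Theorem 1.1]{CJ}. They proved local well-posedness for fluid data satisfying
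\begin{equation}\label{data}
\rho_0\ge0,\qquad \rho_0^{\frac{\delta-1}2}-\rho_\infty^{\frac{\delta-1}2}\in H^3,\qquad u_0\in H^3,
\end{equation}
under the restriction
\begin{equation}\label{old}
1<\delta\le\min\Big\{\frac{\gamma+1}2,\,3,\,\frac{2m+1}3\Big\}.
\end{equation}
Their $f_0$ lies in $H^{2,p}_\nu$, the space $H^2$ with the weight $\nu_p=(1+|x|^2+|\xi|^2)^{p/2}e^{|\xi|^2}$, $p\ge2$.

The Gaussian weight is used because the drag depends on $\rho$: each $x$-derivative of the kinetic equation produces the term $\nabla\rho^m\,\xi\cdot\nabla_\xi f$, which costs a power of $\xi$. The other large-data Sobolev theories for such a drag that we know of assume compact support in velocity \cite{BD,CK}, \cite[Section 10]{EH}, or an exponential weight \cite{CJ2}.

Our purpose is to replace \eqref{old} by a necessary and sufficient condition and to remove the exponential weight.

We use the following notation. We write $\nabla=\nabla_x$ and $\jx=(1+|\xi|^2)^{1/2}$, and $\pa^3$ is any third order derivative in $x$. The space $H^s_q$ has the norm $\sum_{j\le s}\|\jx^q\nabla^j_{(x,\xi)}f\|_{L^2}$. Let
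\[
Z:=(\mathrm{Id},\ \nabla,\ \nabla_\xi,\ \xi\cdot\nabla_\xi,\ \xi\cdot\nabla),
\]
and let $Z^jf$ be the array of all products of $j$ of these operators applied to $f$. Define $\mx^2_q$ and $\mx^3_q$ by
\[
\|f\|_{\mx^2_q}:=\|\jx^{q+2}Zf\|_{L^2}+\|\jx^qZ^2f\|_{L^2},\qquad
\|f\|_{\mx^3_q}:=\|f\|_{\mx^2_{q+4}}+\|\jx^qZ^3f\|_{L^2}.
\]
Then
\[
H^2_{q+3}\subset\mx^2_q\subset H^2_q,\qquad H^3_{q+7}\subset\mx^3_q\subset H^3_q .
\]
Cutting off with $\chi(\xi/R)$ and then approximating in $H^s$ shows that $\mc_c^\infty$ is dense in $\mx^s_q$.

\begin{definition}\label{def}
A triplet $(f,\rho,u)$ is a regular solution of \eqref{main} on $[0,T]$ if
\begin{enumerate}
\item[(i)] $f\in L^\infty(0,T;H^2_q)$ for some $q>5/2$,
\item[(ii)] $\rho\ge0$, and $\rho^{\frac{\delta-1}2}-\rho_\infty^{\frac{\delta-1}2}$ and $u$ belong to $L^\infty(0,T;H^3)\cap\mc([0,T];L^2)$,
\item[(iii)] $\rho^{\frac{\delta-1}2}\nabla^4u\in L^2(0,T;L^2)$ and $\pa_tu\in L^2(0,T;H^2)$,
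\item[(iv)] \eqref{main} and the initial conditions hold in the sense of distributions,
\item[(v)] $\pa_tu+u\cdot\nabla u=\rho^{m-1}F$ a.e.\ on $\{\rho=0\}$, where $\rho^0:=1$.
\end{enumerate}
\end{definition}

For $m>1$ this class contains the regular solutions of \cite{CJ}, so our uniqueness and non-existence statements apply to those as well. To state the first theorem, put
\[
\tau:=\frac{\min\{\gamma,\delta\}-1}2,\qquad
(s,\Sigma):=\begin{cases}
\big(2,\ \{\tau,\frac{\delta-1}2,m-1\}\big)&\text{if }\delta\le2m-1,\\[1mm]
\big(3,\ \{\tau,\frac{\delta-1}2,m-1,m\}\setminus\{0\}\big)&\text{if }\delta>2m-1.
\end{cases}
\]

\begin{theorem}\label{T1}
Assume that
\begin{equation}\label{levi}
m>1\ \text{ and }\ \min\{\gamma,\delta\}\le2m-1,\qquad\text{or}\qquad m=1\ \text{ and }\ \min\{\gamma,\delta\}\le3 .
\end{equation}
Let $q>5/2$, $0\le f_0\in\mx^s_q$, $u_0\in H^3$, $\rho_0\ge0$, and $\rho_0^\sigma-\rho_\infty^\sigma\in H^3$ for $\sigma\in\Sigma$. Then there is $T^*>0$, depending only on the parameters and on these norms, such that \eqref{main} has a unique regular solution on $[0,T^*]$. It satisfies
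\begin{gather*}
0\le f\in\mc([0,T^*];\mx^s_q)\cap\mc^1([0,T^*];H^1_q),\qquad u\in\mc([0,T^*];H^3)\cap\mc^1([0,T^*];H^1),\\
\rho^\sigma-\rho_\infty^\sigma\in\mc([0,T^*];H^3)\cap\mc^1([0,T^*];H^2),\qquad\sigma\in\Sigma .
\end{gather*}
\end{theorem}

The second theorem gives the obstructions.

\begin{theorem}\label{T2}
Let $m>1$ and $\rho_\infty\ge0$. In each of the following cases there are data satisfying \eqref{data} and $0\le f_0\in\mc_c^\infty$ for which no regular solution exists on any interval $[0,T]$, $T>0$.
\begin{enumerate}
\item[(a)] $\min\{\gamma,\delta\}>2m-1$. Here one can take $\rho_0^\sigma-\rho_\infty^\sigma\in\mc_c^\infty$ for every $\sigma>0$.
\item[(b)] $\delta>\gamma$.
\item[(c)] $\frac{8m-3}5\le\delta\le\gamma$ and $\delta\ne2m-1$.
\end{enumerate}
\end{theorem}

By (a), condition \eqref{levi} is optimal for $m>1$: when it fails, no smoothness of $f_0$ and of the powers of $\rho_0$ restores existence for all $u_0\in H^3$. For the fluid data of \cite{CJ}, the exact replacement of \eqref{old} is the following.

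\begin{corollary}\label{cor}
Let $m>1$ and $k>11/2$. A local regular solution exists for all data satisfying \eqref{data} and $0\le f_0\in H^2_k$ if and only if
\begin{equation}\label{new}
\delta\le\gamma\qquad\text{and}\qquad\Big(\delta<\frac{8m-3}5\quad\text{or}\quad\delta=2m-1\Big).
\end{equation}
The solution is then unique. The same equivalence holds with $H^{2,p}_\nu$ or $\mc_c^\infty$ in place of $H^2_k$.
\end{corollary}

\begin{remark}\label{rmk}
If \eqref{new} holds, $\delta\le m+1$ and $f_0\in H^{2,p}_\nu$, then also $f\in\mc([0,T^*];H^{2,p}_\nu)$ and $\pa_tf\in\mc([0,T^*];H^{1,p-2}_\nu)$; see Appendix \ref{appB}. Since \eqref{old} implies \eqref{new} and $\delta\le m+1$, this recovers all of \cite[Theorem 1.1]{CJ}. For $\gamma=3$ and $m=2$, for example, the range $1<\delta\le5/3$ becomes $\delta\in(1,13/5)\cup\{3\}$.
\end{remark}

\begin{remark}
The case $m=1$ is not treated in \cite{CJ}, and we leave it open when both $\gamma$ and $\delta$ exceed $3$. We do not claim that the weight or the number of derivatives imposed on $f_0$ is minimal.
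\end{remark}

The existence proof rests on three observations. First, write the kinetic equation as $(\pa_t+V)f=0$. The commutators of $\pa_t+V$ with $\nabla$, $\nabla_\xi$, $\xi\cdot\nabla_\xi$ and $V$ itself are combinations of these operators and the identity, with coefficients independent of $\xi$. This closes the estimates with polynomial weights. (Commuting vector fields are familiar from decay problems for Vlasov equations \cite{S}.) Second, a suitable combination of $\pa^3\rho^\sigma$ and $\pa^3\rho^\tau$ obeys an equation without $\nabla^4u$. Hence every power with $\sigma\ge\tau$ stays in $H^3$, and \eqref{levi} says precisely that $\min\Sigma=\tau$. Third, inequalities of Lions and Villani \cite{LV} and of Bernis \cite{B} control the negative powers of the density which arise from differentiation. The remaining fluid estimates follow \cite{GLZ,LPZ}.

Theorem \ref{T2}(a) is suggested by freezing the coefficients. Longitudinal waves $e^{\lambda t+ikx_1}$ then satisfy
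\[
\lambda^2+(2\alpha+\beta)\rho^{\delta-1}k^2\lambda+\gamma\rho^{\gamma-1}k^2+i(m-1)\rho^{m-1}F_1k=0 .
\]
In case (a) the last term produces arbitrarily fast growth as $\rho\to0$, as when a Levi condition fails for a weakly hyperbolic equation. We turn this into a proof for the nonlinear system by following one localized Fourier coefficient of the flow map. Other non-existence results with vacuum, for different systems, are in \cite{LWX,LWZ}.

Section \ref{S2} treats the linear kinetic equation. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} and Corollary \ref{cor} in Section \ref{S4}. Appendix \ref{appA} contains the inequalities for powers of a nonnegative function.

\section{Well-posedness of the linear kinetic equation}\label{S2}

Let $T\le1$, and let $\ba=(\kappa,g):\R^3\times[0,T]\to\R\times\R^3$ be bounded. Set
\[
S:=\xi\cdot\nabla_\xi,\qquad V:=\xi\cdot\nabla+g\cdot\nabla_\xi-\kappa(S+3),\qquad P:=\pa_t+V .
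\]
The kinetic equation in \eqref{main} is $Pf=0$ with $\ba=(\rho^m,\rho^mu)$.

\subsection{Basic estimate \& stability}

\begin{lemma}\label{basic}
Let $|\ba|\le K$, $l\ge0$, $1<p\le2$ and $h\in H^1_{loc}(\R^6\times[0,T])$. Then, with $C=C(K,l,p)$,
\[
\|\jx^lh(t)\|_{L^p}\le C\|\jx^lh(0)\|_{L^p}+C\int_0^t\|\jx^lPh\|_{L^p}\,dt'.
\]
If $Ph=0$ and $h(0)$ has compact support, then $h$ has compact support.
\end{lemma}

\begin{proof}
Let $z=(x,\xi)$. The field $B=(\xi,g-\kappa\xi)$ has divergence $-3\kappa$, and satisfies $|B|\le C\langle z\rangle$ and $|B\cdot\nabla_z\jx|\le C\jx$. If $\chi_0$ is a nonincreasing cutoff, then $\chi=\chi_0(e^{Ct}\langle z\rangle/R)$ satisfies $(\pa_t+B\cdot\nabla_z)\chi\le0$. Multiply $Ph$ by $\chi\jx^{lp}|h|^{p-2}h$, integrate, apply Gr\"onwall's lemma and let $R\to\infty$. For the last assertion, insert the further factor $\chi_1(e^{-Ct}\langle z\rangle)$, where $\chi_1\ge0$ is nondecreasing, is positive for large arguments, and $\chi_1(\langle z\rangle)h(0)=0$.
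\end{proof}

\begin{lemma}\label{stab}
Let $s\in\{2,3\}$ and $q>5/2$. Let $f_1,f_2\in H^1_{loc}(\R^6\times[0,T])$ solve the equations with coefficients $\ba_1,\ba_2$ and the same initial value. Suppose $|\ba_i|\le K$ and $\|f_2(t)\|_{\mx^s_q}\le K$. Put $p=3/2$ if $s=2$ and $p=2$ if $s=3$. Then
\[
\Big\|\int_{\R^3}\jx|f_1-f_2|(t)\,d\xi\Big\|_{L^p}\le C\int_0^t\|\ba_1-\ba_2\|_{L^2}\,dt'.
\]
\end{lemma}

\begin{proof}
We have $|P_1(f_1-f_2)|\ls|\ba_1-\ba_2||Zf_2|$. If $s=3$, take $l=q$ and use $\|\jx^qZf_2\|_{L^2_\xi L^\infty_x}\le CK$. If $s=2$, take $2<l<q-1/2$ and use
\[
\|\jx^l|\ba_1-\ba_2|Zf_2\|_{L^{3/2}}\le\|\ba_1-\ba_2\|_{L^2}\|\jx^{l-q}\|_{L^6_\xi}\|\jx^qZf_2\|_{L^2_\xi L^6_x}.
\]
In both cases $\jx^{1-l}\in L^{p/(p-1)}(\R^3)$, so Lemma \ref{basic} and H\"older's inequality give the claim.
\end{proof}

\subsection{Propagation of polynomial weights}

For a function of $x$, put
\[
[\phi]_2:=\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^6},\qquad[\phi]_3:=\|\phi\|_{L^\infty}+\|\nabla\phi\|_{H^1}.
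\]
Then $[\phi\psi]_s\ls[\phi]_s[\psi]_s$ and $[\phi]_2\ls[\phi]_3\ls\|\phi\|_{H^2}$.

\begin{proposition}\label{kin}
Let $s\in\{2,3\}$ and $q\ge0$, and suppose that
\begin{equation}\label{K}
\sup_{0\le t\le T}\big([\ba]_s+[\nabla\ba]_s\big)+\int_0^T[\pa_t\ba]_s\,dt\le K .
\end{equation}
For $f_0\in\mx^s_q$, the problem $Pf=0$, $f(0)=f_0$ has a unique solution $f\in\mc([0,T];\mx^s_q)$, and
\[
\sup_{0\le t\le T}\|f(t)\|_{\mx^s_q}\le C(K,q)\|f_0\|_{\mx^s_q}.
\]
If $f_0\ge0$, then $f\ge0$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{basic}. In Steps A--C, $\ba$ is smooth and $f_0\in\mc_c^\infty$.

\medskip\noindent$\bullet$ (Step A: Commutators) Let $\Gamma:=(\mathrm{Id},\nabla,\nabla_\xi,S,V)$. We compute
\begin{align*}
[P,\pa_{x_i}]&=-\pa_{x_i}g\cdot\nabla_\xi+\pa_{x_i}\kappa\,(S+3),&[P,\pa_{\xi_i}]&=-\pa_{x_i}+\kappa\pa_{\xi_i},\\
[P,S]&=-V+2g\cdot\nabla_\xi-\kappa(S+3),&[P,V]&=\pa_tg\cdot\nabla_\xi-\pa_t\kappa\,(S+3).
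\end{align*}
Thus $P\Gamma=\Gamma P+\bA\Gamma$, where the matrix $\bA(x,t)$ is affine in $(\ba,\nabla\ba,\pa_t\ba)$. In particular $\int_0^T[\bA]_s\,dt\le C$.

The commutator of a component of $\Gamma$ with a function $\phi(x,t)$ is $0$, $\pa_{x_i}\phi$ or $\xi\cdot\nabla\phi$. A second commutation gives a function bounded by $C\jx^2(|\nabla\phi|+|\nabla^2\phi|)$; the part containing only $\nabla\phi$ is in fact bounded by $C\jx|\nabla\phi|$. Iterating the identity for $P\Gamma$, we therefore get
\begin{equation}\label{comm}
\begin{aligned}
|P\Gamma f|&\ls|\bA||\Gamma f|,\\
|P\Gamma^2f|&\ls|\bA||\Gamma^2f|+\jx|\nabla\bA||\Gamma f|,\\
|P\Gamma^3f|&\ls|\bA||\Gamma^3f|+\jx|\nabla\bA||\Gamma^2f|+\jx^2|\nabla^2\bA||\Gamma f|.
\end{aligned}
\end{equation}

\noindent$\bullet$ (Step B: Weighted estimates) Apply $\|h\|_{L^3}^2\ls\|h\|_{L^2}\|\nabla h\|_{L^2}$ and $\|h\|_{L^\infty}^2\ls\|\nabla h\|_{L^2}\|\nabla^2h\|_{L^2}$ in $x$, and then the Cauchy--Schwarz inequality in $\xi$. This gives
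\begin{equation}\label{interp}
\begin{aligned}
\|\jx^{l+1}\phi h\|_{L^2}&\ls\|\phi\|_{L^6}\big(\|\jx^{l+2}h\|_{L^2}+\|\jx^l\nabla h\|_{L^2}\big),\\
\|\jx^{l+2}\phi h\|_{L^2}&\ls\|\phi\|_{L^2}\big(\|\jx^{l+4}\nabla h\|_{L^2}+\|\jx^l\nabla^2h\|_{L^2}\big).
\end{aligned}
\end{equation}
Set $N_j^l:=\|\jx^l\Gamma^jf\|_{L^2}$. By Lemma \ref{basic}, \eqref{comm} and \eqref{interp},
\begin{align*}
N_1^l(t)&\ls N_1^l(0)+\int_0^t[\bA]_2N_1^l\,dt',\\
N_2^l(t)&\ls N_2^l(0)+\int_0^t[\bA]_2(N_2^l+N_1^{l+2})\,dt',\\
N_3^l(t)&\ls N_3^l(0)+\int_0^t[\bA]_3(N_3^l+N_2^{l+4})\,dt'.
\end{align*}
Gr\"onwall's lemma bounds $N_1^{q+2}+N_2^q$ if $s=2$, and $N_1^{q+6}+N_2^{q+4}+N_3^q$ if $s=3$, by a constant times its initial value.

\medskip\noindent$\bullet$ (Step C: Equivalence of norms) We have $\Gamma=\mathbb MZ$, where both $\mathbb M$ and $\mathbb M^{-1}$ are affine in $\ba$. Hence
\begin{gather*}
|\Gamma h|\ls|Zh|,\qquad|\Gamma^2h|\ls|Z^2h|+\jx|Zh|,\\
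|\Gamma^3h|\ls|Z^3h|+\jx|Z^2h|+\jx^2(1+|\nabla^2\ba|)|Zh|,
\end{gather*}
and the same holds with $\Gamma$ and $Z$ interchanged. The term with $\nabla^2\ba$ is handled by the first line of \eqref{interp} with $l=q+1$. So the quantity bounded in Step B is equivalent to $\|f\|_{\mx^s_q}$.

\medskip\noindent$\bullet$ (Step D: Approximation) For general $\ba$, extend it constantly in time and mollify. This preserves \eqref{K}. For $f_0\in\mc_c^\infty$, a weak limit gives a compactly supported solution with the stated bound and sign. By \eqref{interp}, $P\nabla^j_{(x,\xi)}f\in L^\infty(0,T;L^2)$ for $j\le s$. The transport field is locally Lipschitz, so Duhamel's formula gives $f\in\mc([0,T];H^s)$. By compactness of the support, $f\in\mc([0,T];\mx^s_q)$. Linearity and density give the result for general $f_0$.
\end{proof}

\section{Local well-posedness of regular solutions}\label{S3}

\subsection{Reformulation \& regularization}

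We first recall some facts about flows. Let $T\le1$ and $u\in L^\infty(0,T;H^3)\cap\mc([0,T];L^2)$. Let $X(y,t)$ be the flow of $u$, and put
\[
\eta:=X-y,\qquad J:=\det\nabla X,\qquad D_t:=\pa_t+u\cdot\nabla .
\]
Then $X$ is a $\mc^1$ diffeomorphism, $(\nabla X)^{\pm1}$ is bounded, and $e^{-Ct}\le J\le e^{Ct}$. The chain rule gives $\|v\circ X\|_{H^3}\ls\|v\|_{H^3}(1+\|\eta\|_{H^3})$. By Gr\"onwall's lemma, and the same argument for the backward flow,
\begin{equation}\label{flow}
\|\eta(t)\|_{H^3}\le Ct,\qquad\|v\circ X^{\pm1}\|_{H^i}\le C\|v\|_{H^i},\quad0\le i\le3 .
\end{equation}

For the rest of this section we assume the hypotheses of Theorem \ref{T1}. By \eqref{levi}, $\sigma\ge\tau$ for all $\sigma\in\Sigma$, and $m\ge\tau$. As in \cite{GLZ}, we regard the powers $\rho^\sigma$, $\sigma\in\Sigma$, as independent unknowns $r_\sigma$. Write
\[
r:=r_\tau,\qquad n:=r_{\frac{\delta-1}2},\qquad w:=r_{m-1}\quad(w:=1\text{ if }m=1),\qquad a:=\frac{\gamma-1}\tau\ge2 .
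\]
If $s=3$, let $\kappa:=r_m$. If $s=2$, let $\kappa:=n^c$, where $c:=2m/(\delta-1)>1$. We consider
\begin{equation}\label{ref}
\begin{aligned}
&Pf=0\quad\text{with}\quad\ba=(\kappa,\kappa u),\\
&D_tr_\sigma+\sigma r_\sigma\nabla\cdot u=0,\qquad\sigma\in\Sigma,\\
&D_tu+\frac\gamma{\gamma-1}\nabla r^a=\mv(n^2,u)+wF .
\end{aligned}
\end{equation}
Here
\[
\mv(\mu,u):=\mu\nabla\cdot\mathbb Su+\frac\delta{\delta-1}(\mathbb Su)\nabla\mu=\nabla\cdot(\mu\mathbb Bu)+\nabla\mu*\nabla u,
\]
where $\mathbb Bu:=\alpha\nabla u+(\alpha+\beta)(\nabla\cdot u)\mathbb I_3$, and $*$ denotes a bilinear expression with constant coefficients. Since $\alpha+\beta>0$, we have $\mathbb Bu:\nabla u\ge\alpha|\nabla u|^2$.

For $\e\in[0,1]$ we prescribe the data $(f_0,\rho_0^\sigma+\e,u_0)$ and set
\[
\tilde r_\sigma:=r_\sigma-\rho_\infty^\sigma-\e,\qquad
\me:=\|u\|_{H^3}^2+\sum_{\sigma\in\Sigma}\|\tilde r_\sigma\|_{H^3}^2,\qquad
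\md^2:=\sum_{\pa^3}\|n\nabla\pa^3u\|_{L^2}^2 .
\]
An \emph{$\e$-solution} is a solution of this problem with $f\in L^\infty(0,T;\mx^s_q)$, $\me\in L^\infty(0,T)$ and $\md\in L^2(0,T)$. For such a solution,
\begin{equation}\label{char}
r_\sigma\circ X=(\rho_0^\sigma+\e)J^{-\sigma}.
\end{equation}
The quotient $(\rho_0^\sigma+\e)/(\rho_0^{\sigma'}+\e)$ is bounded uniformly in $\e$ when $\sigma\ge\sigma'$; for $\e=0$ we read it as $\rho_0^{\sigma-\sigma'}$. Consequently
\begin{equation}\label{ratio}
r_\sigma=\varphi_\sigma r,\qquad\varphi_\sigma\circ X=\varphi_\sigma(\cdot,0)J^{\tau-\sigma},\qquad\text{and}\qquad w\le Cn\ \text{ if }s=2,
\end{equation}
where $\varphi_\sigma$ is bounded and continuous.

\subsection{Uniform-in-$\e$ bound estimates}

\begin{lemma}\label{lemf}
Let $T\le1$. Suppose that the $r_\sigma\ge0$ solve the second line of \eqref{ref}, and that $\me\le M$ and $\int_0^T\|\pa_tu\|_{H^2}\,dt\le M$. Then \eqref{K} holds with $K=K(M)$, and the solution of the first line satisfies
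\[
\|f(t)\|_{\mx^s_q}+\|F(t)\|_{H^s}\le C(M)\|f_0\|_{\mx^s_q}.
\]
\end{lemma}

\begin{proof}
We have $[\kappa]_s+[\nabla\kappa]_s\le C(M)$. This is immediate for $s=3$, and follows from Lemma \ref{powers}(i) for $s=2$. Since $\pa_t\kappa=-u\cdot\nabla\kappa-m\kappa\nabla\cdot u$, the product rule for $[\cdot]_s$ gives \eqref{K}. Now apply Proposition \ref{kin}. The bound on $F$ follows because $\jx^{1-q}\in L^2(\R^3)$.
\end{proof}

\begin{lemma}\label{lemu}
Consider an $\e$-solution on $[0,T]$, $T\le1$, with $\me\le M$ and $\|F\|_{H^s}\le M'$. Then $\tilde r_\sigma,u\in\mc([0,T];H^3)$, and
\begin{gather}
\|\pa_tr_\sigma\|_{H^2}\le C,\qquad\|\pa_tu\|_{H^2}\le C(1+\md),\label{time}\\
\me(t)+\int_0^t\md^2\,dt'\le C_0+C\sqrt t.\label{energy}
\end{gather}
Here $C_0$ depends only on the parameters and on $\me(0)$, and $C$ depends also on $M$ and $M'$. Neither depends on $\e\in[0,1]$.
\end{lemma}

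\begin{proof}
The product rule and Sobolev's inequality give
\begin{equation}\label{weighted}
\|n\nabla^2u\|_{H^2}+\|n\nabla^2u\|_{L^\infty}+\|n\nabla^3u\|_{L^6}\le C(1+\md).
\end{equation}
Together with \eqref{ref} and Lemma \ref{powers}(ii), this proves \eqref{time}.

\medskip\noindent$\bullet$ (Step A: The differentiated equations) The usual commutator estimate gives
\begin{equation}\label{d3r}
D_t\pa^3r_\sigma+\sigma r_\sigma\nabla\cdot\pa^3u=R_\sigma,\qquad\|R_\sigma\|_{L^2}\le C,
\end{equation}
and $\|[\pa^3,u\cdot\nabla]u\|_{L^2}\le C$. Call a term \emph{admissible} if it has the form
\[
G_0+\nabla\cdot(nG_1),\qquad\|G_0\|_{L^2}\le C(1+\md),\quad\|G_1\|_{L^2}\le C .
\]

For the viscous term,
\[
\pa^3\mv(n^2,u)-\nabla\cdot(n^2\mathbb B\pa^3u)=\sum_{i=1}^4\nabla^i(n^2)*\nabla^{5-i}u .
\]
The terms with $i\le3$ are bounded pointwise by a constant times
\[
|\nabla n||n\nabla^4u|+|\nabla^2n||n\nabla^3u|+|\nabla^3n||n\nabla^2u|+|\nabla n|^2|\nabla^3u|+|\nabla n||\nabla^2n||\nabla^2u|,
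\]
so they are admissible by \eqref{weighted}. For $i=4$, write $\nabla^3(n^2)=2n\nabla^3n+Q$ with $\|Q\|_{H^1}\le C$. The term is then a sum of expressions
\[
\nabla\cdot(n\nabla^3n*\nabla u),\qquad\nabla^3n*n\nabla^2u,\qquad\nabla Q*\nabla u,
\]
all of which are admissible.

For the drag, $\|wF\|_{H^3}\le C$ if $s=3$. If $s=2$, write $\pa^3=\pa_i\pa^2$. Then
\[
\|\pa^3(wF)-\pa_i(w\pa^2F)\|_{L^2}\ls\|\nabla w\|_{H^2}\|F\|_{H^2}\le C,
\]
and $\pa_i(w\pa^2F)$ is admissible because $w\le Cn$.

For the pressure there are two cases. If $\delta\le\gamma$, then $r=n$. By Lemma \ref{powers}(ii), $\pa^3\nabla r^a$ equals $a\nabla(n\,n^{a-2}\pa^3n)$ plus a term bounded in $L^2$, so it is admissible. In this case also $\|r\nabla\cdot\pa^3u\|_{L^2}\ls\md$. If $\gamma<\delta$, then $a=2$, and the differentiated pressure term equals $\frac\gamma\tau r\nabla\pa^3r$ plus a term bounded in $L^2$.

In both cases $W:=(\frac{\sqrt\gamma}\tau\pa^3r,\pa^3u)$ solves
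\begin{equation}\label{sym}
\pa_tW+\sum_{j=1}^3A_j\pa_jW=G_0+\big(0,\nabla\cdot(nG)\big),\qquad G=n\mathbb B\pa^3u+G_1,
\end{equation}
with $G_0,G_1$ bounded as above. The matrices $A_j$ are symmetric, bounded and Lipschitz:
\[
A_j=u_j\mathbb I_4\quad\text{if }\delta\le\gamma,\qquad
A_j=u_j\mathbb I_4+\sqrt\gamma\,r\begin{pmatrix}0&e_j^T\\e_j&0\end{pmatrix}\quad\text{if }\gamma<\delta .
\]

\noindent$\bullet$ (Step B: Estimates on $r$ and $u$) Let $\mj_k$ be standard mollifiers in $x$. Friedrichs' lemma states that, for Lipschitz $\phi$ and $h\in L^2$, the commutator $[\mj_k,\phi\pa_j]h$ is bounded in $L^2$ by $C\|\nabla\phi\|_{L^\infty}\|h\|_{L^2}$ and tends to zero in $L^2$. Hence $\mj_kW$ solves \eqref{sym} with $G_0,G$ replaced by functions converging to them in $L^2(0,T;L^2)$. Moreover $n\nabla\mj_k\pa^3u\to n\nabla\pa^3u$ in the same space. The energy identity for $(\mj_k-\mj_{k'})W$ now shows that $\mj_kW$ is Cauchy in $\mc([0,T];L^2)$. Thus $W\in\mc([0,T];L^2)$, and in the limit
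\[
\frac12\frac d{dt}\|W\|_{L^2}^2=\int_{\R^3}\Big(\frac12\sum_jW\cdot(\pa_jA_j)W+G_0\cdot W-G:n\nabla\pa^3u\Big)dx .
\]
Summing over $\pa^3$ and using Young's inequality, we obtain
\begin{equation}\label{top}
\frac d{dt}\sum_{\pa^3}\|W\|_{L^2}^2+\alpha\md^2\le C .
\end{equation}

\noindent$\bullet$ (Step C: Estimates on the other powers) Put
\[
Y_\sigma:=\pa^3r_\sigma-\frac\sigma\tau\varphi_\sigma\pa^3r .
\]
By \eqref{ratio}, the terms with $\nabla\cdot\pa^3u$ in \eqref{d3r} cancel, and
\[
D_tY_\sigma=R_\sigma-\frac\sigma\tau\varphi_\sigma R_\tau+\frac\sigma\tau(\sigma-\tau)\varphi_\sigma(\nabla\cdot u)\pa^3r .
\]
To justify this, apply $\mj_k$ to \eqref{d3r}, form the same combination along the flow, and pass to the limit by Friedrichs' lemma. No spatial derivative of $\varphi_\sigma$ is needed. The right-hand side is bounded in $L^2$, so $Y_\sigma\circ X$ is Lipschitz in time with values in $L^2$. Therefore $Y_\sigma$ and $\pa^3r_\sigma$ belong to $\mc([0,T];L^2)$, and $\|\pa^3r_\sigma(t)\|_{L^2}^2\le C_0+Ct$.

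Finally, \eqref{time} and \eqref{top} show that the $L^2$ norms of $u$ and $\tilde r_\sigma$ change by at most $C\sqrt t$. Interpolation gives \eqref{energy}.
\end{proof}

\subsection{Construction of approximate solutions}

\begin{lemma}\label{approx}
There are $T^*\in(0,1]$ and $C>0$ such that, for every $\e\in(0,1]$, an $\e$-solution exists on $[0,T^*]$ and satisfies
\[
\sup_{0\le t\le T^*}\big(\me+\|f\|_{\mx^s_q}\big)+\int_0^{T^*}\md^2\,dt\le C .
\]
\end{lemma}

\begin{proof}
\noindent$\bullet$ (Step A: Fixed $\e$) In this step constants may depend on $\e$. Let $\mathcal B$ be the set of $v$ with
\[
\|v\|_{\mathcal B}:=\|v\|_{L^\infty(0,T;H^3)}+\|v\|_{L^2(0,T;H^4)}+\|\pa_tv\|_{L^2(0,T;H^2)}\le R .
\]
It is complete for the norm $\|\cdot\|_*$ of $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Given $v\in\mathcal B$, solve the first two lines of \eqref{ref} with $v$ in place of $u$. We have
\[
\frac d{dt}\|\tilde r_\sigma\|_{H^3}\ls\|v\|_{H^4}(1+\|\tilde r_\sigma\|_{H^3}).
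\]
So, if $R\sqrt T$ is small, $r_\sigma\ge\e/2$ and $\|\tilde r_\sigma\|_{H^3}$ is bounded independently of $R$. Lemma \ref{lemf} bounds $f$ by $C(R)$. Let $u$ solve the uniformly parabolic system
\[
\pa_tu-n^2\nabla\cdot\mathbb Bu=\mathcal G:=-v\cdot\nabla v-\frac\gamma{\gamma-1}\nabla r^a+\frac\delta{\delta-1}(\mathbb Sv)\nabla n^2+w\int_{\R^3}(\xi-v)f\,d\xi
\]
with $u(0)=u_0$. The linear energy estimate gives $\|u\|_{\mathcal B}\le C_1(\|u_0\|_{H^3}+\|\mathcal G\|_{L^2(0,T;H^2)})$, with $C_1$ independent of $R$. Since $\|\mathcal G\|_{H^2}\le C(R)$, the map $v\mapsto u$ preserves $\mathcal B$ for $R=C_1(\|u_0\|_{H^3}+1)$ and small $T$.

Let bars denote differences for two elements $v_1,v_2\in\mathcal B$. The transport equations give $\|\bar r_\sigma\|_{L^2}\le C\|\bar v\|_*$, and hence $\|\bar\ba\|_{L^2}\le C\|\bar v\|_*$. Recall that $L^p\subset H^{-1}$ for $6/5\le p\le2$, and that $H^2$ functions are multipliers on $H^{-1}$. With Lemma \ref{stab}, this yields
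\[
\|\bar{\mathcal G}\|_{H^{-1}}+\|(n_1^2-n_2^2)\nabla^2u_2\|_{H^{-1}}\le C\|\bar v\|_* .
\]
Thus $\|\bar u\|_*\le C\sqrt T\|\bar v\|_*$, and there is a fixed point for small $T$. The time $T$ depends only on the norms of the data and on a positive lower bound for the $r_\sigma$. By \eqref{char}, the solution can be continued as long as $\me$ and $\|f\|_{\mx^s_q}$ stay bounded.

\medskip\noindent$\bullet$ (Step B: Uniform time) Note that $\me(0)$ does not depend on $\e$. Let $M=2C_0+2$. As long as $t\le1$, $\me\le M$ and $\int_0^t\|\pa_tu\|_{H^2}\,dt'\le M$, Lemmas \ref{lemf} and \ref{lemu} give
\[
\|f(t)\|_{\mx^s_q}\le C,\qquad\me(t)+\int_0^t\md^2\,dt'\le C_0+C\sqrt t,\qquad\int_0^t\|\pa_tu\|_{H^2}\,dt'\le C\sqrt t,
\]
with $C$ independent of $\e$. Choose $T^*\le1$ with $C\sqrt{T^*}\le1$. Both assumed bounds then improve strictly on $[0,T^*]$, and the lemma follows by continuity.
\end{proof}

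\subsection{Proof of Theorem \ref{T1}}\

\medskip\noindent$\bullet$ (Existence) By Lemma \ref{approx} and \eqref{time}, along a sequence $\e\to0$ the functions $r_\sigma^\e$ and $u^\e$ converge in $\mc([0,T^*];\mc^1_{loc})$, and $f^\e$ converges weakly-$*$ in $L^\infty(0,T^*;\mx^s_q)$. Also $F^\e$ and $n^\e\nabla^4u^\e$ converge weakly in $L^2$. The limit is a $0$-solution with $f\ge0$. By \eqref{char}, $r_\sigma=\rho^\sigma$, where $\rho\circ X=\rho_0/J$. This $\rho$ solves the continuity equation, and $\kappa=\rho^m$. The last line of \eqref{ref} gives Definition \ref{def}(v) and, after multiplication by $\rho$, the momentum equation.

Lemma \ref{lemu} with $\e=0$ gives continuity in $H^3$. By Lemmas \ref{lemf} and \ref{basic}, $f$ is the solution of Proposition \ref{kin}, so $f\in\mc([0,T^*];\mx^s_q)$. The continuity of the time derivatives follows from \eqref{ref}.

\medskip\noindent$\bullet$ (Uniqueness) Let $(f_2,\rho_2,u_2)$ be this solution, and let $(f_1,\rho_1,u_1)$ be any regular solution with the same data. From now on the subscripts $1,2$ label the solutions, and bars denote differences. The continuity equation gives $\rho_1\circ X_1=\rho_0/J_1$. By \eqref{flow}, $r_1=\rho_1^\tau$ satisfies $r_1-\rho_\infty^\tau\in L^\infty(0,T;H^2)$. The last line of \eqref{ref} holds on $\{\rho_1>0\}$ by division by $\rho_1$. It holds on $\{\rho_1=0\}$ by Definition \ref{def}(v), because the pressure and viscous terms vanish there.

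Every power $\rho^\sigma$ with $\sigma\ge\tau$ is a locally Lipschitz function of $r$. Therefore
\[
|\bar n|+|\bar w|+|\bar\kappa|\ls|\bar r| .
\]
Set
\[
N:=\Big(\frac{n_1^2+n_2^2}2\Big)^{1/2},\qquad\mathcal H^2:=\frac\gamma{\tau^2}\|\bar r\|_{L^2}^2+\|\bar u\|_{L^2}^2,\qquad\bar\md:=\|N\nabla\bar u\|_{L^2}.
\]
The function $N$ is bounded and Lipschitz, so $\|N\bar u\|_{H^1}\ls\mathcal H+\bar\md$. Also $|n_1^2-n_2^2|\ls N|\bar r|$. We multiply
\[
\pa_t\bar r+u_1\cdot\nabla\bar r+\frac\tau2(r_1+r_2)\nabla\cdot\bar u=-\bar u\cdot\nabla r_2-\frac\tau2\bar r\,\nabla\cdot(u_1+u_2)
\]
by $\gamma\bar r/\tau^2$, multiply the difference of the velocity equations by $\bar u$, and integrate. The convection terms and the right-hand side above contribute at most $C\mathcal H^2$.

The pressure and the term with $\nabla\cdot\bar u$ contribute
\[
\int_{\R^3}\Big(\frac\gamma{\gamma-1}(r_1^a-r_2^a)-\frac\gamma{2\tau}(r_1^2-r_2^2)\Big)\nabla\cdot\bar u\,dx .
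\]
This vanishes if $\gamma\le\delta$. Otherwise $r=n$ and $a\ge2$, so it is at most $C\mathcal H\bar\md$.

The difference of the viscous terms is $\mv(N^2,\bar u)+\mv(n_1^2-n_2^2,\frac{u_1+u_2}2)$. After integration by parts, its contribution is at most
\[
-\alpha\bar\md^2+C\mathcal H\bar\md+C\|\bar r\|_{L^2}\big(\|\nabla^2(u_1+u_2)\|_{L^3}\|N\bar u\|_{L^6}+\bar\md\big).
\]

The difference of the drag terms is
\[
\bar wF_2-w_1\bar u\int_{\R^3}f_2\,d\xi+w_1\int_{\R^3}(\xi-u_1)\bar f\,d\xi .
\]
The first two terms contribute at most $C\mathcal H^2$. For the third we use Lemma \ref{stab} and $\|\bar\ba\|_{L^2}\ls\mathcal H$. We pair it with $\|w_1\bar u\|_{L^2}\ls\mathcal H$ if $s=3$, and with $\|w_1\bar u\|_{L^3}\ls\|N\bar u\|_{H^1}$ if $s=2$. Altogether,
\[
\frac12\frac d{dt}\mathcal H^2+\alpha\bar\md^2\le C(\mathcal H+\bar\md)\Big(\mathcal H+\int_0^t\mathcal H\,dt'\Big).
\]
Young's inequality and Gr\"onwall's lemma give $\mathcal H=0$. Lemma \ref{stab} then gives $\bar f=0$. \qed

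\section{Non-existence of regular solutions}\label{S4}

\subsection{Lagrangian formulation \& localization}

In each case of Theorem \ref{T2} we specify the data, suppose that a regular solution exists on $[0,T]$ with $T\le1$, and derive a contradiction. Constants may depend on this solution, but not on the index $j$ below. Subscripts on $y$, $\eta$, $U$ and $F$ denote components.

Let $U:=u\circ X=\pa_t\eta$. We have $\rho\circ X=\rho_0/J$. By Piola's identity, the momentum equation on $\{\rho_0>0\}$ reads
\begin{equation}\label{lag}
\pa_tU=\rho_0^{m-1}J^{1-m}F\circ X-\rho_0^{-1}\nabla\cdot\big(\rho_0^\gamma\,\mathbb P-\rho_0^\delta\,\mathbb Q\big),
\end{equation}
where $\mathbb P:=J^{-\gamma}\operatorname{cof}\nabla X$ and $\mathbb Q:=J^{-\delta}((\mathbb Su)\circ X)\operatorname{cof}\nabla X$. Since $H^2$ is an algebra, \eqref{flow} and Definition \ref{def} give
\begin{equation}\label{lagb}
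\begin{gathered}
\|U\|_{H^3}+\|\mathbb Q\|_{H^2}\le C,\qquad\|U(t)-u_0\|_{H^2}\le C\sqrt t,\\
\|\mathbb P-\mathbb I_3\|_{H^2}+\|J^{1-m}-1\|_{H^2}\le Ct,\qquad\|J^{1-m}-1+(m-1)\nabla\cdot\eta\|_{H^2}\le Ct^2 .
\end{gathered}
\end{equation}

Choose cutoffs $0\le\chi,\chi_\infty\le1$ all of whose positive powers are smooth; the usual ones built from $e^{-1/t}$ have this property. Let $\chi$ be supported in $B(0,1/4)$ and equal to $1$ on $B(0,1/5)$. Let $\chi_\infty$ vanish on $B(0,1)$ and equal $1$ outside $B(0,2)$. Take $\psi\in\mc_c^\infty(B(0,1/6))$ with $\int\psi=1$. For $j\ge1$, set
\[
\e_j:=2^{-j^2},\qquad\chi_j(y):=\chi(2^jy-e_2),\qquad\psi_j(y):=2^{3j}\psi(2^jy-e_2),\qquad B_j:=B(2^{-j}e_2,2^{-j}/6).
\]
The supports of the $\chi_j$ are disjoint and lie in $B(0,1)$. For a frequency $k=k_j$ with $2^{-j}k_j\to\infty$, we have
\begin{equation}\label{sum}
\|\chi_jk^{-3}\cos(ky_1)\|_{H^3}\le C2^{-3j/2}.
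\end{equation}
Define $\Lambda v:=\int_{\R^3}v\,\psi_je^{-iky_1}dy$. Integration by parts in $y_1$ gives
\begin{equation}\label{test}
|\Lambda v|\le C2^{6j}k^{-l}\|v\|_{H^l(B_j)}\quad(0\le l\le3),\qquad|\Lambda(\nabla\cdot\eta)-ik\Lambda\eta_1|\le C2^{6j}k^{-3}.
\end{equation}
Moreover, $|\Lambda\cos(ky_1)|$ and $|\Lambda\sin(ky_1)|$ tend to $1/2$, and $2^{Nj}\e_j^\sigma\to0$ for all $N,\sigma>0$.

In cases (a) and (c) we take $0\le f_0\in\mc_c^\infty$ such that
\begin{equation}\label{f0}
f_0(x,\xi)=\phi(\xi)\ \text{ for }|x|\le3,\qquad\int_{\R^3}\phi\,d\xi=1,\qquad\int_{\R^3}\xi\phi\,d\xi=e_1 .
\end{equation}

\subsection{Proof of Theorem \ref{T2}(a)}

By assumption $d:=\min\{1,2\tau-2(m-1)\}>0$. Put
\[
\omega_j:=\e_j^{m-1},\qquad\lambda_j:=\e_j^{-d/4},\qquad k_j:=\lambda_j^2/\omega_j .
\]
Then
\begin{equation}\label{small}
k_j^2\big(\e_j^{2\tau}+\e_j^{2m-1}\big)\le2 .
\end{equation}
Take $f_0$ as in \eqref{f0}, and
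\[
\rho_0:=\rho_\infty\chi_\infty+\sum_j\e_j\chi_j,\qquad u_0:=\sum_j\chi_jk_j^{-3}\cos(k_jy_1)\,e_1 .
\]
Then $\rho_0^\sigma-\rho_\infty^\sigma\in\mc_c^\infty$ for all $\sigma>0$, and $u_0\in H^3$ by \eqref{sum}. We drop the index from $\e,\omega,\lambda,k$.

\medskip\noindent$\bullet$ (Step A: The force on $B_j$) By Lemma \ref{basic}, $f$ has compact support. Define
\[
f^\sharp(x,\xi,t):=-\int_0^t\big[(J^{-m}\circ X^{-1})\,\nabla_\xi\cdot((u-\xi)f)\big](x-(t-t')\xi,\xi,t')\,dt',
\]
and $F^\sharp:=\int(\xi-u)f^\sharp\,d\xi$. By \eqref{flow}, $J^{-m}\circ X^{-1}$ is a multiplier on $H^1$. Hence $f^\sharp$ is bounded in $L^2_\xi H^1_x$, and $\|F^\sharp\|_{H^1}\le C$.

Let $t_j:=c_02^{-j}$ with $c_0>0$ small. Let $y\in B_j$ and $t'\le t\le t_j$, and let $\xi$ lie in the velocity support of $f$. The fluid particle located at $X(y,t)-(t-t')\xi$ at time $t'$ started within distance $Ct_j<2^{-j}/30$ of $y$, hence at a point where $\rho_0=\e$. Its density is therefore $\e J^{-1}$. Duhamel's formula for free transport now gives $f=\phi+\e^mf^\sharp$ at $x=X(y,t)$. Thus
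\[
F\circ X=e_1-U+\e^mF^\sharp\circ X\qquad\text{on }B_j\times[0,t_j].
\]

\noindent$\bullet$ (Step B: The unstable mode) Insert this in \eqref{lag} and use \eqref{lagb} and \eqref{small}. On $B_j\times[0,t_j]$ we obtain
\[
\pa_t^2\eta_1=\omega J^{1-m}(1-U_1)+R,\qquad\|R\|_{H^1(B_j)}\le Ck^{-2}.
\]
Since $\|u_0\|_{\mc^2(B_j)}\le C/k$, \eqref{lagb} also gives
\[
J^{1-m}(1-U_1)=1-U_1-(m-1)\nabla\cdot\eta+R',\qquad\|R'\|_{H^2(B_j)}\le C(t^{3/2}+k^{-1}).
\]
Let $\zeta(t):=k^3\Lambda\eta_1(t)$. Apply \eqref{test} with $l=1$ to $R$, with $l=2$ to $R'$, and with $l=3$ to $1-U_1$. As $\omega k=\lambda^2$ and $\omega\le1$, we find
\[
\big|\zeta''+i(m-1)\lambda^2\zeta\big|\le C2^{6j}(1+\lambda^2t^{3/2}),\qquad|\zeta|+|\zeta'|\le C2^{6j}.
\]
Furthermore $\zeta(0)=0$, and $|\zeta'(0)|\to1/2$ as $j\to\infty$. Let $\vartheta:=\sqrt{m-1}\,\lambda e^{-i\pi/4}$, so that $\operatorname{Re}\vartheta=c_1\lambda$ with $c_1>0$. Then
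\[
\big(e^{-\vartheta t}(\zeta'+\vartheta\zeta)\big)'=e^{-\vartheta t}\big(\zeta''+i(m-1)\lambda^2\zeta\big).
\]
Integrating over $[0,t_j]$ gives
\[
|\zeta'(0)|\le C2^{6j}\big(\lambda e^{-c_1\lambda t_j}+\lambda^{-1}+\lambda^{-1/2}\big).
\]
Since $\lambda=2^{dj^2/4}$, the right-hand side tends to zero. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{T2}(b)}

Here $d:=2(\gamma-1)/(\delta-1)$ lies in $(0,2)$. Let $k_j:=1/\e_j$, $f_0:=0$, $u_0:=0$ and
\[
\rho_0^{\frac{\delta-1}2}:=\rho_\infty^{\frac{\delta-1}2}\chi_\infty+\sum_j\e_j\chi_jz_j,\qquad z_j:=1+k_j^{-2}\cos(k_jy_1).
\]
These data satisfy \eqref{data} by \eqref{sum}, and $f=0$ by Lemma \ref{basic}. We again drop the index. Each fixed power of $z$ is bounded in $\mc^2$ uniformly in $j$. Hence \eqref{lag} and \eqref{lagb} give, on $B_j$,
\[
\pa_tU_1=-\frac\gamma{\gamma-1}\e^d\pa_1z^d+R,\qquad\|R\|_{H^1(B_j)}\le C(\e^dt+\e^2).
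\]
Now $\pa_1z^d=-d\e\sin(ky_1)+O(\e^3)$, so $|\Lambda\pa_1z^d|\ge d\e/4$ for large $j$. We integrate in time and use \eqref{test}, with $l=3$ for $U_1$ and $l=1$ for $R$. This gives
\[
t\e^{d+1}\le C2^{6j}\big(\e^3+t^2\e^{d+1}\big),\qquad0\le t\le T .
\]
For large $j$ we may take $t=\e^{1-d/2}$. Then $1\le C2^{6j}\e_j^{1-d/2}$, which fails as $j\to\infty$. \qed

\subsection{Proof of Theorem \ref{T2}(c)}

Put $b:=2(m-1)/(\delta-1)$. The assumptions give $0<b\le5/4$ and $b\ne1$. Take $f_0$ as in \eqref{f0} and $u_0:=0$. Let $\rho_0^{(\delta-1)/2}$ be smooth and nonnegative, equal to $y_1^2$ on $\Omega:=(-1,1)^3$, and equal to $\rho_\infty^{(\delta-1)/2}$ outside a compact set.

The function $F$ is bounded in $H^2$ and weakly continuous in time, so it is continuous in $(x,t)$. It equals $e_1$ on $\overline\Omega$ at $t=0$. We can thus fix $t>0$ such that the continuous function
\[
G:=\int_0^tJ^{1-m}F_1\circ X\,dt'
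\]
is positive on $\Omega$. Since $\gamma\ge\delta$, integrating \eqref{lag} in time gives
\[
\big|U_1(y,t)-|y_1|^{2b}G(y)\big|\le C|y_1|^3(1+L(y))\quad\text{a.e.\ on }\Omega,\qquad L:=\int_0^t(|\nabla\mathbb P|+|\nabla\mathbb Q|)\,dt'\in H^1 .
\]
By Fubini's theorem there is $y'=(y_2,y_3)\in(-1,1)^2$ such that this holds for a.e.\ $y_1$, with $U_1(\cdot,y',t)\in H^3(-1,1)$ and $L(\cdot,y')\in H^1(-1,1)\subset L^\infty$. Taylor's formula gives $U_1(y_1,y',t)=\Pi(y_1)+o(|y_1|^{5/2})$ for a polynomial $\Pi$ of degree at most two. As $2b\le5/2$, it follows that
\[
|y_1|^{-2b}\,\Pi(y_1)\to G(0,y')>0\qquad\text{as }y_1\to0\text{ from either side}.
\]
This is possible only for $2b\in\{0,2\}$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor}}

Suppose that \eqref{new} holds. Then $b=2(m-1)/(\delta-1)$ satisfies $b=1$ or $b>5/4$. Thus \eqref{levi} holds, $s=2$ and $\Sigma=\{\frac{\delta-1}2,m-1\}$. Since $\rho_0^{m-1}=(\rho_0^{(\delta-1)/2})^b$, \eqref{data} and Lemma \ref{powers}(iii) give $\rho_0^{m-1}-\rho_\infty^{m-1}\in H^3$. Hence Theorem \ref{T1} applies with $q=k-3$. If \eqref{new} fails, then case (b) or (c) of Theorem \ref{T2} applies. The last assertion follows from $\mc_c^\infty\subset H^{2,p}_\nu\subset H^2_k$. \qed

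\appendix

\section{Powers of a nonnegative $H^3$ function}\label{appA}

The bound on $\Theta$ below is the inequality of Lions and Villani \cite{LV}. Part (iii) is a consequence of Bernis' inequality \cite{B} from the theory of thin films. We include the short proofs.

\begin{lemma}\label{powers}
Let $v\ge0$, let $v_\infty\ge0$ be a constant, and suppose $v_\infty+\|v-v_\infty\|_{H^3}\le M$. Put $\Theta:=|\nabla^2v|+|\nabla v|^2/v$, where the quotient is zero on $\{v=0\}$. The following hold with $C$ depending only on $M$ and the exponent.
\begin{enumerate}
\item[(i)] $\|\Theta\|_{L^2}+\|\Theta\|_{L^6}\le C$, and $|\nabla^2v^c|\le Cv^{c-1}\Theta$ for $c>1$.
\item[(ii)] $\|\nabla v^a\|_{H^2}+\|\pa^3v^a-av^{a-1}\pa^3v\|_{H^1}\le C$ for $a\ge2$.
\item[(iii)] $\|v^b-v_\infty^b\|_{H^3}\le C$ for $b>5/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $v$ by $v+\e$ and letting $\e\to0$, we may assume $\inf v>0$. Primes denote derivatives in one fixed coordinate direction, and integrals are over $\R^3$.

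(i) For $p=2$ and $p=6$, the identity $\int(v^{1-p}(v')^{2p-1})'=0$ and H\"older's inequality give $\|(v')^2/v\|_{L^p}\le\frac{2p-1}{p-1}\|v''\|_{L^p}$. The pointwise bound is the chain rule.

(ii) The function $Q:=\pa^3v^a-av^{a-1}\pa^3v$ is a combination of terms $v^{a-2}\pa v\,\pa^2v$ and $v^{a-3}(\pa v)^3$. Hence
\[
|Q|\ls v^{a-2}|\nabla v|\Theta,\qquad|\nabla Q|\ls v^{a-2}\big(|\nabla v||\nabla^3v|+\Theta^2\big).
\]
Both are bounded in $L^2$ by (i), and the claim follows.

(iii) Fix $\theta\in(1/2,1)$ with $\theta\le2b-2$, and set
\[
\mathsf I_1:=\int v^{\theta-4}(v')^6,\quad\mathsf I_2:=\int v^{\theta-3}(v')^4v'',\quad\mathsf I_3:=\int v^{\theta-2}(v'v'')^2,\quad\mathsf I_4:=\int v^{\theta-2}(v')^3v''' .
\]
Integrating $(v^{\theta-3}(v')^5)'$ and $(v^{\theta-2}(v')^3v'')'$ gives
\[
5\mathsf I_2=(3-\theta)\mathsf I_1,\qquad3\mathsf I_3-(2-\theta)\mathsf I_2=-\mathsf I_4 .
\]
Since $\mathsf I_2^2\le\mathsf I_1\mathsf I_3$, we have $\mathsf I_3\ge(3-\theta)^2\mathsf I_1/25$. Therefore
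\[
\frac{(3-\theta)(2\theta-1)}{25}\,\mathsf I_1\le-\mathsf I_4\le\mathsf I_1^{1/2}\Big(\int v^\theta(v''')^2\Big)^{1/2}.
\]
Thus $\mathsf I_1\le C$, and then $\mathsf I_3\le C$. As $2b-2\ge\theta$, we get $\|(v^b)'''\|_{L^2}^2\le C(1+\mathsf I_1+\mathsf I_3)\le C$ in each coordinate direction. Also $|v^b-v_\infty^b|\le C|v-v_\infty|$. Plancherel's theorem gives the $H^3$ bound.
\end{proof}

\section{Propagation of the Gaussian weight}\label{appB}

We prove Remark \ref{rmk}, using the damping observed in \cite{CJ}. Keep the coefficients $\ba=(\kappa,\kappa u)$ of the solution fixed. Since $\delta\le m+1$, we have $\kappa=n^c$ with $c\ge2$. Lemma \ref{powers}(i) with $v=n$ gives
\[
|\nabla\kappa|\ls\sqrt\kappa,\qquad|\nabla^2\kappa|\ls\sqrt\kappa\,\Theta .
\]
First let $f$ solve $Pf=0$ with data in $\mc_c^\infty$, and let $h$ be a derivative of $f$ in $(x,\xi)$ of order at most two. Then
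\[
|Ph|\ls(1+\sqrt\kappa|\xi|)\,\Phi,\qquad\Phi:=\sum_{j\le2}|\nabla^j_{(x,\xi)}f|+(\Theta+|\nabla^2u|)\sum_{j\le1}|\nabla^j_{(x,\xi)}f| .
\]
As $\Theta+|\nabla^2u|$ is bounded in $L^3$, Sobolev's inequality in $x$ gives $\|\nu_p^{1/2}\Phi\|_{L^2}\ls\|f\|_{H^{2,p}_\nu}$. Using $2(u-\xi)\cdot\xi\le|u|^2-|\xi|^2$, and Friedrichs' lemma to justify the integration by parts, we obtain
\[
\frac d{dt}\iint\nu_ph^2\,dxd\xi+\iint\nu_p\kappa|\xi|^2h^2\,dxd\xi\le C\iint\nu_ph^2\,dxd\xi+2\iint\nu_p|h||Ph|\,dxd\xi .
\]
Young's inequality absorbs the factor $\sqrt\kappa|\xi|$ into the left-hand side. Summing over $h$ and applying Gr\"onwall's lemma, we find $\|f(t)\|_{H^{2,p}_\nu}\le C\|f(0)\|_{H^{2,p}_\nu}$. By linearity and density, $f\in\mc([0,T^*];H^{2,p}_\nu)$ for every $f_0\in H^{2,p}_\nu$. The assertion on $\pa_tf$ follows from the equation.

\end{document}
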